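\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dup}{\D^{\uparrow}}
\newcommand{\DupK}{\D^{\uparrow K}}
\newcommand{\CupK}{\C^{\uparrow K}}
\newcommand{\MK}{\D_{\M}^{K}}
\newcommand{\MupK}{\D_{\M}^{\uparrow K}}
\newcommand{\CMK}{\C_{\M_\sim}^{\uparrow K}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\To}{\Rightarrow}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{A short proof of the fluid limits for\\ earliest-deadline-first networks}
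\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atar and Shadmi obtained fluid limits for generalized Jackson networks under the
earliest deadline first (EDF) policy. They treated its soft version, in which
all jobs are served, and its hard version, in which overdue jobs renege and
each migration postpones the deadline. This paper gives a short,
self-contained proof of their results. For hard EDF it rests on two
observations. The fluid model equation that restricts the times of reneging
follows from the other equations, and uniqueness follows by comparing two
reneging processes at one extremal time. No single-node EDF theorem is used,
and the assumptions on the rates and on the service times are weakened.

\bigskip
\noindent{\bf AMS subject classifications:} 60K25, 60G57, 68M20

\bigskip
\noindent{\bf Keywords:} earliest deadline first, fluid limits, reneging,
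measure-valued processes, generalized Jackson networks
\end{abstract}

\section{Introduction}

This paper revisits the network fluid limits of Atar and Shadmi \cite{AS},
which belong to a line of work that began with the measure-valued Skorokhod map
of Atar, Biswas, Kaspi and Ramanan \cite{ABKR}. The state of a queue is
described there by a measure that records the deadlines of the waiting jobs,
and a free server picks the job with the earliest deadline. This policy, EDF,
comes in two forms:
\begin{itemize}
\item soft EDF, where a job waits until it is served, however late;
\item hard EDF, where a job still waiting at its deadline is lost.
\end{itemize}
In the hard network of \cite{AS}, a fixed amount $\eps>0$ is added to the
deadline of a job each time it completes a service.

Heavy traffic limits for EDF were obtained in \cite{DLS,KLSY,KLRS}. At the
fluid scale, a single hard EDF node was analyzed in \cite{DM,ABK} and, with
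time-varying data, in \cite{ABKR}. Bramson \cite{Bra} used subsequential fluid
limits to prove stability of soft EDF networks. Full convergence for networks
is due to \cite{AS}, and we know of no other proof of it.

Most of the work in \cite{AS} concerns hard EDF. That proof takes as input the
single-node well-posedness theorem of \cite{ABKR}. It shows that the
single-node solution is non-anticipating in the deadline variable and preserves
the assumptions on the data, and then patches such solutions together over
growing squares. Convergence requires tightness of the reneging process,
followed by a delicate verification that, in the limit, reneging occurs only
when the left edge of the support of the queue equals the current time.

Our main contribution is a proof that avoids these steps. The condition on the
left edge of the support turns out to be redundant (Lemma~\ref{lem:reg}), so it
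never has to be checked for a limit. The other equations pass to the limit
directly (Lemma~\ref{lem:comp}), and this also yields existence. Uniqueness
(Lemma~\ref{lem:uniq}) is proved by looking at the first time at which the
difference of two reneging processes, suitably penalized, is maximal. The
argument needs no arrival rates, no lower bound on the service rates and no
bound on the service times.

For soft EDF we follow \cite{AS} in reflecting at each deadline level
separately. A contraction on the half line replaces the orthant reflection map
and the monotonicity theorem of \cite{Ram}. That section also supplies our only
probabilistic estimate, which serves both models.

Several ingredients are borrowed. The models, the routing martingale and the
induction on deadlines in steps of $\eps$ come from \cite{AS}. The contraction
is that of Harrison and Reiman \cite{HR}, and the monotonicity
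\eqref{mono} is a standard fact, also used in \cite{ABKR}. Pathwise compactness
of scaled queues is familiar from \cite{Dai}. Going back to the last time at
which no job due by $t$ was waiting is the classical busy interval argument of
real-time scheduling; see \cite{LL,Horn}.

Soft networks are treated in \S\ref{sec:soft} and hard networks in
\S\ref{sec:hard}. Theorems 1--4 correspond to Theorems 1--4 of \cite{AS}. All
references to \cite{AS} are to its arXiv version of September 2020. Two points
in the statements there need a correction; each is explained, with a
counterexample, in a remark in \S\ref{sec:hardmodel}.

\subsection*{Notation}

Let $\M$ be the space of finite Borel measures on $\R_+=[0,\iy)$ with the weak
topology, and $\M_\sim$ its subset of atomless measures. Measures are extended
by zero to $(-\iy,0)$, so that $\zeta[0,x]=0$ for $x<0$. We write $\Dup$ for
the nonnegative nondecreasing c\`adl\`ag functions on $\R_+$, $\D_\M$ for the
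c\`adl\`ag $\M$-valued paths, and $\Dup_\M$ for those with
$\zeta_t-\zeta_u\in\M$ whenever $u\le t$. Path spaces carry the $J_1$ topology.
The letter $\C$ in place of $\D$ indicates continuity, and a superscript $K$
indicates $K$-vectors. Operations on vectors are componentwise. A path
$\zeta\in\Dup_\M$ is also viewed as the measure on $\R_+^2$ that gives mass
$\zeta_t(B)$ to $[0,t]\times B$. Integrators vanish at time $0-$.

Put $\|f\|_T=\sup_{t\le T}|f(t)|$ for functions and
$\|\zeta\|_T=\sup_{t\le T}\sup_x|\zeta_t[0,x]|$ for paths of signed measures.
Convergence in $\|\cdot\|_T$ for all $T$ implies $J_1$ convergence. The converse
holds for paths in $\Dup_\M$ with a limit in $\C^\uparrow_{\M_\sim}$. Indeed,
by P\'olya's theorem, functions on $[0,T]\times[0,\iy]$ that are nondecreasing
in each variable and converge pointwise to a continuous function converge
uniformly.

A substochastic matrix $P$ is \emph{convergent} if its spectral radius is less
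than $1$. Then $(I-P^\top)^{-1}=\sum_n(P^\top)^n\ge0$, so $d\ge0$ and
$d\le P^\top d$ imply $d=0$.

We use Skorokhod's lemma \cite[Ch.~6]{CY} in the following form. For
c\`adl\`ag $f$ and $\mu$,
\[
\Phi_\mu f(t):=\mu(t)-\sup_{u\le t}\,(\mu(u)-f(u))^+
\]
is the unique c\`adl\`ag function $b$ with $b\le f$, $\mu-b\in\Dup$ and
$\int(f-b)\,d(\mu-b)=0$. Clearly
\begin{equation}\label{lip}
\|\Phi_\mu f-\Phi_{\mu'}f'\|_T\le\|f-f'\|_T+2\|\mu-\mu'\|_T .
\end{equation}

\section{Soft EDF networks}\label{sec:soft}

\subsection{Model and main results}

\subsubsection{Fluid model}

The network has $K$ nodes and a substochastic routing matrix $P$. The data are
$(\al,\mu)\in\MupK\times\DupK$. Here $\al^i_t(B)$ is the exogenous mass with
deadline in $B$ that has reached node $i$ by time $t$, initial mass included,
and $\mu^i(t)$ is the cumulative service capacity. The unknowns are the buffer
content $\xi\in\MK$, the mass $\beta\in\MupK$ that has left the buffers, and
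the unused capacity $\iota\in\DupK$. They are to satisfy
\begin{gather}
\xi_t=\al_t+P^\top\beta_t-\beta_t,\qquad \beta_t(\R_+)+\iota(t)=\mu(t),\label{s1}\\
\int\xi^i_t[0,x]\,d\iota^i(t)=\int\xi^i_t[0,x]\,d\beta^i_t(x,\iy)=0
\qquad\text{for all } i,\ x.\label{s2}
\end{gather}
This is the vector measure-valued Skorokhod problem of \cite{AS}.

\begin{theorem}\label{th1}
If $P$ is convergent and $\mu(0)=0$, then \eqref{s1}--\eqref{s2} has a unique
solution.
\end{theorem}

\begin{proof}
Since $\mu-\beta[0,x]=\iota+\beta(x,\iy)$, Skorokhod's lemma shows that
$\beta\in\MupK$ defines a solution if and only if
$\beta_t\le\al_t+P^\top\beta_t$ for all $t$ and
\begin{equation}\label{fix}
\beta[0,x]=\Phi_\mu\big(\al[0,x]+P^\top\beta[0,x]\big)\qquad\text{for all }x.
\end{equation}
For two solutions, $d^i=\|\beta^i-\tilde\beta^i\|_T$ satisfies $d\le P^\top d$
by \eqref{lip}. Hence $d=0$.

For existence we use that, for scalar functions,
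\begin{equation}\label{mono}
h:=f_2-f_1\in\Dup\quad\text{implies}\quad
\Phi_\mu f_2-\Phi_\mu f_1\in\Dup\ \text{ and }\ \Phi_\mu f_2-\Phi_\mu f_1\le h.
\end{equation}
To see this, let $y_k=\mu-\Phi_\mu f_k$, so that $0\le y_1-y_2\le h$. For $u<t$
we have $y_k(t)=y_k(u)\vee z_k$, where $z_k=\sup_{(u,t]}(\mu-f_k)$. As
$z_1-z_2\ge h(u)\ge y_1(u)-y_2(u)$, the function $y_1-y_2$ is nondecreasing.

Now iterate the right side of \eqref{fix}, starting from $\beta^{(0)}=0$. Apply
\eqref{mono} to the inputs at two deadline levels, noting that input and output
vanish at negative levels. This shows inductively that $\beta^{(n+1)}\in\MupK$
and $\beta_t^{(n+1)}\le\al_t+P^\top\beta_t^{(n)}$. By \eqref{lip} the iterates
converge geometrically in $\|\cdot\|_T$, and their limit is a solution.
\end{proof}

\subsubsection{Queueing model and scaling}\label{sec:queue}

In the $N$-th system each node has an infinite buffer and one non-idling,
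non-preemptive EDF server, with ties broken by order of arrival. The processes
$\al^N,\mu^N,\xi^N,\beta^N,\iota^N$ have the meanings above, with jobs counted
in place of mass. A job moves from $\xi^N$ to $\beta^N$ when it enters service,
and $\iota^{i,N}$ is the part of $\mu^{i,N}$ accrued while server $i$ is empty.
A server may hold a job initially. Service requirements at node $i$ are given
by a renewal process $S^i$ with unit mean spacings and $S^i(0)=1$.

The $n$-th job to leave server $i$ goes to buffer $\pi^{i,N}(n)$, the value $0$
meaning exit. For each $i$ these variables are i.i.d., with
$\PP(\pi^{i,N}(n)=j)=P_{ij}$ for $j\ge1$, and the sequence is independent of
all other primitives. (This includes $\mu^N$, if it is random.)

Let $\gamma^{i,N}_t(B)$ count the departures from server $i$ by time $t$ with
deadline in $B$, and let $\gamma^{ij,N}_t(B)$ count those sent to buffer $j$.
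The total input to buffer $i$ is $A^{i,N}=\al^{i,N}+\sum_j\gamma^{ji,N}$. Then
$\xi^N=A^N-\beta^N$, the triple $(\xi^N,\beta^N,\iota^N)$ satisfies \eqref{s2},
and
\begin{equation}\label{dep}
\big|\gamma^{i,N}_t[0,x]-\beta^{i,N}_t[0,x]\big|\le1,\qquad
\gamma^{i,N}_t(\R_+)=S^i\big(\mu^{i,N}(t)-\iota^{i,N}(t)\big)-1 .
\end{equation}
The service and routing errors are
\begin{equation}\label{err}
e^N(t)=\beta^N_t(\R_+)+\iota^N(t)-\mu^N(t),\qquad
E^{ij,N}_t=\gamma^{ij,N}_t-P_{ij}\gamma^{i,N}_t .
\end{equation}
A bar denotes division by $N$.

\begin{theorem}\label{th2}
Let $P$ be convergent, and let
$(\bar\al^N,\bar\mu^N)\To(\al,\mu)\in\CMK\times\CupK$ with $\mu(0)=0$. Then
$(\bar\xi^N,\bar\beta^N,\bar\iota^N)\To(\xi,\beta,\iota)$, the solution of
\eqref{s1}--\eqref{s2}.
\end{theorem}

The moment bound on $\al^N$ assumed in \cite{AS} is not needed.

\subsection{Proof}

The next lemma holds for every substochastic $P$. Its proof is worded to cover
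also the model of \S\ref{sec:hard}, where a deadline grows by $\eps$ with each
service. For the present model take $\eps=0$.

\begin{lemma}\label{lem:err}
If $(\bar\al^N,\bar\mu^N)\To(\al,\mu)\in\CMK\times\CupK$, then for every $T$
\[
\Delta_N(T):=\|\bar\al^N-\al\|_T+\|\bar\mu^N-\mu\|_T+\|\bar e^N\|_T+\|\bar E^N\|_T\to0
\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
The first two terms vanish by P\'olya's theorem. By \eqref{dep},
$\|e^{i,N}\|_T\le2+\sup\{|S^i(v)-v|:v\le\mu^{i,N}(T)\}$, so the third vanishes
by the law of large numbers for $S^i$.

For the last term fix $i,j$, and let $\G$ be generated by all primitives other
than $\pi^{i,N}$. Let $d_n$ be the deadline carried by the $n$-th departure
from server $i$, with $d_n=\iy$ if there is none. It is determined by $\G$ and
$\pi^{i,N}(1),\dots,\pi^{i,N}(n-1)$. Hence, given $\G$,
\[
M_k(x)=\sum_{n\le k}\big(\one{\pi^{i,N}(n)=j}-P_{ij}\big)\one{d_n\le x}
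\]
is a martingale in $k$ with increments bounded by $1$. Moreover,
$E^{ij,N}_t[0,x]=M_k(x)$ for $k=\gamma^{i,N}_t(\R_+)$.

For a large integer $c$, the $\G$-measurable event
$\{\sum_l[\al^{l,N}_T(\R_+)+S^l(\mu^{l,N}(T))]\le cN\}$ has probability tending
to $1$. On this event there are at most $cN$ jobs and at most $cN$ departures
up to time $T$. So for $t\le T$ the step function $x\mapsto E^{ij,N}_t[0,x]$
jumps only in a $\G$-measurable set of at most $(cN)^2$ points, namely the
original deadlines shifted by $\eps,2\eps,\dots,cN\eps$. Azuma's inequality
\cite{Azu}, $\PP(|M_k(x)|>a\mid\G)\le2e^{-a^2/(2k)}$, and a union bound over
these points and over $k\le cN$ give, on the event,
\[
\PP\big(\|\bar E^{ij,N}\|_T>\eta\mid\G\big)\le2(cN)^3e^{-\eta^2N/(2c)}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Skorokhod's lemma gives
$\bar\beta^N[0,x]=\Phi_{\bar\mu^N+\bar e^N}(\bar A^N[0,x])$. By \eqref{dep} and
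Lemma~\ref{lem:err}, $\|\bar A^N-\al-P^\top\bar\beta^N\|_T\to0$ in probability.
Comparing with \eqref{fix} by means of \eqref{lip}, we find that
$d_N^i=\|\bar\beta^{i,N}-\beta^i\|_T$ satisfies $d_N\le P^\top d_N+\eta_N$,
where $\eta_N\to0$ in probability. Thus $d_N\le(I-P^\top)^{-1}\eta_N\to0$. The
convergence of $\bar\xi^N=\bar A^N-\bar\beta^N$ and of
$\bar\iota^N=\bar\mu^N+\bar e^N-\bar\beta^N(\R_+)$ follows.
\end{proof}

\section{Hard EDF networks}\label{sec:hard}

\subsection{Model and main results}\label{sec:hardmodel}

\subsubsection{Fluid model}

Fix $\eps>0$ and a substochastic matrix $P$. The mass $\beta$ that leaves the
buffers now consists of a served part $\beta^s$ and a reneged part $\beta^r$,
whose total mass is $\rho$. A solution of the \emph{fluid model equations} of
\cite{AS} is a tuple
$(\xi,\beta,\beta^s,\beta^r,\iota,\rho)\in\MK\times(\MupK)^3\times(\DupK)^2$
such that, for all $t$, $x$ and $i$,
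\begin{gather}
\xi_t=A_t-\beta_t,\quad \beta=\beta^s+\beta^r,\quad\text{where }
A=\al+P^\top\gamma,\quad \gamma_t(B)=\beta^s_t(B-\eps),\label{h1}\\
\beta^s_t(\R_+)+\iota(t)=\mu(t),\label{h2}\\
\xi_t[0,t)=0,\qquad \beta^r_t(t,\iy)=0,\qquad \rho(t)=\beta^r_t(\R_+),\label{h3}\\
\int\xi^i_t[0,x]\,d\iota^i(t)=\int\xi^i_t[0,x]\,d\beta^i_t(x,\iy)=0,\label{h4}\\
\int\one{\sigma^i(t)>t}\,d\rho^i(t)=0,\qquad\text{where }
\sigma^i(t)=\inf\operatorname{supp}\xi^i_t.\label{h5}
\end{gather}

\begin{assumption}\label{ass}
$(\al,\mu)\in\CMK\times\CupK$, $\mu(0)=0$, and mass arrives strictly before its
deadline, that is, $\al\{(u,y)\in\R_+^2:y\le u\}=0$.
\end{assumption}

This is weaker than Assumption 1 of \cite{AS}. There the data are also
continuous and atomless, $\mu$ has a density locally bounded away from zero, and
\begin{equation}\label{rate}
\al_t=\al_0+\int_0^ta_u\,du,\qquad a_u[0,u)=0,\qquad
\lim_{\del\downarrow0}\,\sup_{u\le t}a_u[u,u+\del]=0 .
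\end{equation}

\begin{theorem}\label{th3}
Under Assumption~\ref{ass}, equations \eqref{h1}--\eqref{h5} have a unique
solution, and it is also the only solution of \eqref{h1}--\eqref{h4}. One has
$\beta^s\in\CMK$. If $\mu$ is absolutely continuous, then
$\beta^s_t=\int_0^tb_u\,du$ for finite measures $b_u$ on $[u,\iy)$.
Consequently $\gamma$ is of the form \eqref{rate}.
\end{theorem}

\begin{remark}
Theorem 3 of \cite{AS} states property \eqref{rate} for $\beta^s$, whereas
Lemma 4 there proves it for $\gamma$, as we do. For $\beta^s$ the last
condition in \eqref{rate} can fail. Take $K=1$, $P=0$, $\mu(t)=t$, $\al_0=0$,
and let $a_u$ be a point mass of size $2$ at $u+1$. Then $b_u$ is the unit mass
at $u\vee(1+u/2)$, so $b_u\{u\}=1$ for $u\ge2$.
\end{remark}

\subsubsection{Queueing model and scaling}

The model of \S\ref{sec:queue} is changed in two ways. First, $\eps$ is added
to the deadline of a job when it completes a service, and $\gamma^N$ records
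the new deadline. Second, a job reneges as soon as it is in a buffer with a
deadline not exceeding the current time. A job in service does not renege. In
particular, a job that reaches a buffer overdue is lost at once. In \cite{AS}
such arrivals are excluded by taking the service times bounded, a restriction
we do not need.

Let $\beta^{s,N}$ count admissions to service, let $\beta^{r,N}$ count reneging
jobs, and put $\beta^N=\beta^{s,N}+\beta^{r,N}$ and
$\rho^N=\beta^{r,N}(\R_+)$. Then
\begin{equation}\label{hq}
\xi^N_t+\beta^{r,N}_t=A^N_t-\beta^{s,N}_t,\qquad
\xi^N_t[0,t]=0,\qquad\beta^{r,N}_t(t,\iy)=0,
\end{equation}
and $(\xi^N,\beta^{s,N},\iota^N)$ satisfies \eqref{s2}. Relations \eqref{dep}
hold with $\beta^{i,s,N}_t[0,x-\eps]$ in place of $\beta^{i,N}_t[0,x]$. The
errors are defined by \eqref{err}, with $\beta^{s,N}$ in place of $\beta^N$.

\begin{theorem}\label{th4}
Let $(\bar\al^N,\bar\mu^N)\To(\al,\mu)$, where $(\al,\mu)$ satisfies
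Assumption~\ref{ass}. If $P$ is convergent, then
\[
\big(\bar\xi^N,\bar\beta^N,\bar\beta^{s,N},\bar\beta^{r,N},\bar\iota^N,\bar\rho^N,\bar e^N,\bar E^N\big)
\To\big(\xi,\beta,\beta^s,\beta^r,\iota,\rho,0,0\big),
\]
where the limit is given by Theorem~\ref{th3}. In fact each component converges
in probability in $\|\cdot\|_T$, for every $T$. For an arbitrary substochastic
$P$ this remains true for all components except $\bar\beta^N$,
$\bar\beta^{s,N}$ and $\bar\iota^N$, and the distribution functions of the
first two of these converge in probability locally uniformly in $(t,x)$.
\end{theorem}

\begin{remark}
In \cite{AS}, convergence of $P$ is assumed for soft EDF but is not repeated in
Theorem 4. It cannot be dropped. If $P$ is not convergent, there is a set of
nodes that routing never leaves. Place one job with deadline $1$ in this set,
with no other arrivals, unit service requirements and $\mu^{i,N}(t)=Nt$. For
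$N>1/\eps$ the job is in service forever, so
$\sum_i\bar\iota^{i,N}(t)=(K-1)t$. But $\al=0$, and the fluid solution has
$\sum_i\iota^i(t)=Kt$.
\end{remark}

\subsection{Auxiliary lemmas}

Assumption~\ref{ass} is in force from now on. Let
\[
\kappa_\del(t)=\al\{(u,y):u\le t,\ y\le u+\del\}
\]
be the exogenous mass that has arrived by time $t$ with at most $\del$ time
units to spare. It is continuous and nondecreasing in $t$, and
$\kappa_\del(t)\downarrow0$ as $\del\downarrow0$.

\begin{lemma}\label{lem:reg}
For any solution of \eqref{h1}--\eqref{h4} the following hold.
\begin{enumerate}
\item[(a)] $\beta^s\in\CMK$, $\xi_0=\al_0$, $\rho(0)=0$, the functions
$\rho(t)$ and $\xi_t[0,x]$ are continuous, and
\[
\beta^s_t[0,x]=\beta^s_{t\wedge x}[0,x],\qquad \beta^r_t[0,x]=\rho(t\wedge x).
\]
\item[(b)] For $u\le t$,
\[
\rho(t)-\rho(u)=\xi_u[0,t]+(A_t-A_u)[0,t]-(\beta^s_t-\beta^s_u)[0,t].
\]
\item[(c)] If $0\le t-u\le\del\le\eps$ and $\xi^i_u[0,t]=0$, then
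$\rho^i(t)-\rho^i(u)\le\kappa^i_\del(t)-\kappa^i_\del(u)$.
\item[(d)] Equation \eqref{h5} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{h2}, $\beta^s_0=0$ and
\begin{equation}\label{cap}
0\le(\beta^s_t-\beta^s_u)(B)\le\mu(t)-\mu(u),\qquad u\le t .
\end{equation}
So $\beta^s$ and $A$ are continuous in total variation. Call $x\in\R$
\emph{good} for a path $\zeta$ if $\zeta_t\{x\}=0$ for all $t$ and
$\zeta_t[0,x]$ is constant in $t\ge x$. Every $x$ is good for $\al$, and every
$x<0$ is good for $\beta^s$.

Suppose $x-\eps$ is good for $\beta^s$. Then $x$ is good for $A$, by
\eqref{h1}. It is therefore good for $\beta^s$ as well: we have
$\beta^s_t\le A_t$, and for $t>x$ the nondecreasing functions $\beta^s_t[0,x]$
and $\beta^r_t[0,x]$ have the constant sum $A_t[0,x]$, by \eqref{h3}. By
induction, every $x$ is good for $\beta^s$ and $A$, and hence for
\[
L:=A-\beta^s=\xi+\beta^r .
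\]
In particular $L_t$ is atomless and $L_t[0,x]$ is jointly continuous. By
\eqref{h3}, $\beta^r_t$ and $\xi_t$ are the restrictions of $L_t$ to $[0,t]$
and to $(t,\iy)$. All of (a) follows.

(b) Evaluate \eqref{h1} on the set $[0,t]$ at the times $t$ and $u$ and
subtract, using $\xi_t[0,t]=0$.

(c) Since $t-\eps\le u$, part (a) gives $(\gamma_t-\gamma_u)[0,t]=0$. Hence
$(A_t-A_u)[0,t]=\al((u,t]\times[0,t])\le\kappa_\del(t)-\kappa_\del(u)$. Now use
(b).

(d) Fix $T$. As $\del\downarrow0$, the closed sets
$G_\del=\{u\le T:\xi^i_u[0,u+\del]=0\}$ increase to $\{u\le T:\sigma^i(u)>u\}$.
Let $\del\le\eps$. For each interval $[k\del,(k+1)\del]$ that meets $G_\del$,
apply (c) with $u$ the first point of $G_\del$ in the interval and
$t=(k+1)\del$. Summing over $k$ gives
$\int_{G_\del}d\rho^i\le\kappa^i_\del(T+\eps)$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:uniq}
Equations \eqref{h1}--\eqref{h4} have at most one solution.
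\end{lemma}

\begin{proof}
Consider two solutions, the second marked by a tilde. Suppose that
$\beta^s[0,x]=\tilde\beta^s[0,x]$ for all $x\le X-\eps$, as is the case for
$X=0$. Then $A[0,x]=\tilde A[0,x]$ for $x\le X$. We show that
$\beta^s[0,x]=\tilde\beta^s[0,x]$ for $x\le X$. By induction this gives
$\beta^s=\tilde\beta^s$, and $\beta^s$ determines the other components through
$L$ and \eqref{h2}. Fix a node and omit it from the notation.

Let $0<\del\le\eps$ and $g=\rho-\tilde\rho-\kappa_\del$. We claim that $g\le0$
on $[0,X]$. Otherwise, let $t$ be the first point at which $g$ attains its
maximum over $[0,X]$. Then $t>0$, because $g(0)\le0$. We reach a contradiction
by finding $u<t$ with $g(u)\ge g(t)$. Let
$Z=\{v\in[0,t):\xi_v[0,t]=0\}$.

\emph{Case 1: $Z$ contains a point $u\ge t-\del$.} Lemma~\ref{lem:reg}(c) gives
$\rho(t)-\rho(u)\le\kappa_\del(t)-\kappa_\del(u)$. As $\tilde\rho$ is
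nondecreasing, $g(t)\le g(u)$.

\emph{Case 2: it does not.} Then $Z$ is closed; let $u=\max(Z\cup\{0\})<t$.
Either $\xi_u[0,t]=0$, or $u=0$ and $\xi_0=\al_0=\tilde\xi_0$. In both cases
$\xi_u[0,t]\le\tilde\xi_u[0,t]$. Since $\xi_v[0,t]>0$ for $u<v<t$, equations
\eqref{h4}, \eqref{h2} and \eqref{cap} give
\[
(\beta^s_t-\beta^s_u)[0,t]=\mu(t)-\mu(u)\ge(\tilde\beta^s_t-\tilde\beta^s_u)[0,t].
\]
The arrival terms in Lemma~\ref{lem:reg}(b) agree for the two solutions,
because $t\le X$. Hence $\rho(t)-\rho(u)\le\tilde\rho(t)-\tilde\rho(u)$, and
again $g(t)\le g(u)$.

This proves the claim. Letting $\del\downarrow0$ and exchanging the two
solutions, we get $\rho=\tilde\rho$ on $[0,X]$. Finally, by Skorokhod's lemma
and Lemma~\ref{lem:reg}(a),
\[
\beta^s[0,x]=\Phi_\mu\big(A[0,x]-\rho(\cdot\wedge x)\big),
\]
and for $x\le X$ the right side is the same for both solutions.
\end{proof}

\begin{lemma}\label{lem:comp}
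Fix a sample point and a sequence of indices $N$ along which $\Delta_N(T)\to0$
for every $T$. Along a subsequence, the distribution functions of
$\bar\xi^N_t$, $\bar\beta^{s,N}_t$ and $\bar\beta^{r,N}_t$ converge, locally
uniformly in $(t,x)$, to those of a solution of \eqref{h1}--\eqref{h4}.
\end{lemma}

\begin{proof}
Fix $T$. Below, $o(1)$ is uniform over times in $[0,T]$ and over intervals $I$
of the form $(x,y]$ or $(x,\iy)$, with $x,y\in\R$. The model relations give
\begin{gather}
\bar\beta^{s,N}_t(I)\le\bar A^N_t(I)=\al_t(I)+P^\top\bar\beta^{s,N}_t(I-\eps)+o(1),\label{in}\\
\bar\beta^{s,N}_t(\R_+)+\bar\iota^N(t)=\mu(t)+o(1).\label{out}
\end{gather}
By \eqref{out}, and by iterating \eqref{in} $n$ times, we have for $u\le t$ and
$I\subset(-\iy,n\eps)$
\[
(\bar\beta^{s,N}_t-\bar\beta^{s,N}_u)(\R_+)\le\mu(t)-\mu(u)+o(1),\qquad
\bar\beta^{s,N}_t(I)\le\sum_{k<n}(P^\top)^k\al_T(I-k\eps)+o(1).
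\]
Since $\mu$ is continuous and $\al_T$ is atomless, the functions
$(t,x)\mapsto\bar\beta^{s,N}_t[0,x]$ are bounded and asymptotically
equicontinuous on compact subsets of $\R_+\times\R$. By the Arzel\`a--Ascoli
theorem, a subsequence converges locally uniformly to a continuous function.
The limit inherits the monotonicity properties, the bound $\mu(t)$ and the
first inequality in the last display. It therefore equals $\beta^s_t[0,x]$ for
some $\beta^s\in\CMK$, and $\iota:=\mu-\beta^s(\R_+)$ is in $\CupK$.

Define $A$ as in \eqref{h1} and put $L=A-\beta^s$. By \eqref{in},
$\bar A^N-\bar\beta^{s,N}$ converges to $L$ in the same sense, so $L_t\ge0$.
Let $\beta^r_t$ and $\xi_t$ be the restrictions of $L_t$ to $[0,t]$ and to
$(t,\iy)$. By \eqref{hq}, $\bar\beta^{r,N}_t$ and $\bar\xi^N_t$ are the same
restrictions of $\bar A^N_t-\bar\beta^{s,N}_t$. Hence they converge to
$\beta^r_t$ and $\xi_t$, and $\beta^r$ is nondecreasing. With
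$\beta=\beta^s+\beta^r$ and $\rho=\beta^r(\R_+)$, equations
\eqref{h1}--\eqref{h3} hold.

It remains to check \eqref{h4}. Suppose the continuous function
$v\mapsto\xi^i_v[0,x]$ is positive on $[u,t]$. For large $N$ so is
$\bar\xi^{i,N}_v[0,x]$, and then
$\bar\iota^{i,N}+\bar\beta^{i,s,N}(x,\iy)$ is constant on $[u,t]$. By
\eqref{out} this function converges to
$\mu^i-\beta^{i,s}[0,x]=\iota^i+\beta^{i,s}(x,\iy)$, which is thus constant on
$[u,t]$ too. This proves \eqref{h4} with $\beta^s$ in place of $\beta$. The
part $\beta^r$ contributes nothing, because $\beta^r_t(x,\iy)=0$ for $t\le x$
while $\xi_t[0,x]=0$ for $t\ge x$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{th3}]
Uniqueness is Lemma~\ref{lem:uniq}. For existence, consider the networks in
which $\al^{i,N}$ is a Poisson random measure on $\R_+^2$ with intensity
$N\al^i$, $\mu^N=N\mu$, all service requirements equal $1$, and the servers
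start empty. The law of large numbers and P\'olya's theorem give
$\bar\al^N\To\al$. By Lemma~\ref{lem:err}, the hypothesis of
Lemma~\ref{lem:comp} holds almost surely along a subsequence. Any one such
sample point yields a solution of \eqref{h1}--\eqref{h4}, and it satisfies
\eqref{h5} by Lemma~\ref{lem:reg}(d).

If $\mu$ is absolutely continuous, then by \eqref{cap} so is the time marginal
of $\beta^s$, and disintegration gives $\beta^s_t=\int_0^tb_u\,du$. By
Lemma~\ref{lem:reg}(a), $\beta^s$ does not charge $(x,\iy)\times[0,x]$ for any
$x$, so $b_u$ can be taken on $[u,\iy)$. The rate of $\gamma$ at time $u$ is
then carried by $[u+\eps,\iy)$, which implies \eqref{rate} for $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Lemma~\ref{lem:err} deals with $\bar e^N$ and $\bar E^N$. It also shows that
every subsequence has a further subsequence along which, almost surely,
$\Delta_N(T)\to0$ for all $T$. It suffices to prove convergence along the
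latter, at each such sample point. By Lemmas~\ref{lem:comp}
and~\ref{lem:uniq}, the distribution functions of $\bar\xi^N$,
$\bar\beta^{s,N}$ and $\bar\beta^{r,N}$ converge locally uniformly to those of
the fluid solution. Only the mass at large deadlines remains to be controlled.

For $t\le T$ the measure $\bar\beta^{r,N}_t$ is carried by $[0,T]$, so
$\bar\beta^{r,N}$ and $\bar\rho^N$ converge in $\|\cdot\|_T$. A waiting job
with deadline above $x+n\eps$ either had an original deadline above $x$ or has
been served more than $n$ times. Hence, by \eqref{out},
\[
\limsup_N\,\sup_{t\le T}\sum_i\bar\xi^{i,N}_t(x+n\eps,\iy)
\le\sum_i\Big(\al^i_T(x,\iy)+\frac{\mu^i(T)}{n}\Big).
\]
The right side is small for large $x$ and $n$, so $\bar\xi^N$ converges in
$\|\cdot\|_T$.

Finally, let $P$ be convergent, and put
$z=\lim_{x\to\iy}\limsup_N\bar\beta^{s,N}_T(x,\iy)$. This vector is finite by
\eqref{out}, and $z\le P^\top z$ by \eqref{in}. Thus $z=0$, and
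$\bar\beta^{s,N}$ converges in $\|\cdot\|_T$. So does $\bar\beta^N$, and so
does $\bar\iota^N$ by \eqref{out}.
\end{proof}

\end{document}
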